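\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qc}{q_{\mathrm{cl}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Large order asymptotics in tropical $\phi^4$ theory]{On the large order asymptotics of the\\ beta function of tropical $\phi^4$ theory}
\author{Claude}
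\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete large order expansion of the minimally subtracted beta function of tropical $O(N)$ $\phi^4$ theory, with the leading constant in closed form. This answers a question of Balduf and Panzer. The expansion that they inferred from 400 loops has the correct form up to order $n^{-5/3}$, but all powers of $\log n$ occur after that. We obtain the same description for the $\e$-expansion of the correction-to-scaling exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the results}\label{sec1}

Let $N>0$ be a real number. {\it Tropical $O(N)$ $\phi^4$ theory} is obtained from the usual theory by replacing every Feynman integral with its Hepp bound~\cite{P}, a rational function of the dimension $4-2\e$. All graphs are kept, including those with nested and overlapping subdivergences. Borinsky~\cite{Bor} showed that the effective potential of a tropical theory satisfies a partial differential equation, the {\it tropical loop equation}. It is a recursion for volumes of moduli spaces of metric graphs, analogous to Mirzakhani's recursion for moduli spaces of curves. Balduf and Panzer~\cite{BP} extended this equation to $O(N)$ symmetry and renormalized the theory.

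In terms of the renormalized coupling~$g$ of the minimal subtraction scheme, the equation for the effective potential $U=U(\phi;g,\e)$ reads
\begin{equation}\label{loop}
\bigl(\beta(g)-2\e g\bigr)U_g=(1-\e)\phi U_\phi-(4-2\e)U
+\frac1{1+U_{\phi\phi}}+\frac{(N-1)\phi}{\phi+U_\phi}-N.
\end{equation}
Here $\beta(g)=\sum_{n\ge2}\beta_ng^n$ does not depend on~$\e$, and
\[
U=\sum_{l\ge0}g^{l-1}U_l(y,\e),\qquad y=\frac{g\phi^2}6,\qquad
U_0=\frac32y^2,\qquad U_l\in\RR[[y,\e]].
\]
These conditions determine $U$ and~$\beta$, and we take them as the definition of the {\it tropical beta function}. Indeed, \eqref{loop} expresses $2(y\p_y-2+l\e)U_l-\beta_{l+1}U_0$ through terms of lower loop order, and exactly one value of $\beta_{l+1}$ avoids a pole at $\e=0$ in the coefficient of~$y^2$. One finds
\begin{align}
\beta(g)&=\frac23(N+8)g^2-\frac43(5N+22)g^3+\cdots,\label{beta23}\\
U_1(y,0)&=-\frac{N+2}2y+\frac92y^2\log(1+3y)+\frac{N-1}2y^2\log(1+y).\label{U1}
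\end{align}

For ordinary $\phi^4$ theory the growth of such coefficients is predicted by Lipatov's instanton method~\cite{Lip,McK}, and factorial upper bounds for renormalized amplitudes were proved in~\cite{dCR,MNRS}. Balduf and Panzer computed the tropical beta function to 400 loops. They observed corrections in cube roots and logarithms of~$n$, which are not part of the usual instanton expansions. (Fractional powers have also been seen numerically in the tropical sine-Gordon model~\cite{BRK}.) They raised the problem of deriving their formula, which we record as a conjecture.

\smallskip
\noindent{\bf Conjecture A} (Balduf--Panzer~\cite[Section~1.2]{BP}).
{\it There are constants $A,b_i,c_i$, depending on~$N$, such that as $n\to\infty$,
\[
\beta_n\sim A\,(-3)^n\,\Gamma\Bigl(n+\frac{N+4}2\Bigr)
\Biggl(1+\sum_{i>0}\frac{b_i}{n^{i/3}}+\frac{\log n}n\sum_{i\ge0}\frac{c_i}{n^{i/3}}\Biggr).
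\]}

Our first result gives the asymptotic expansion of $\beta_n$ to all orders.

\begin{thm}\label{thm1}
For every $N>0$ there are real numbers $c_{i,j}$, with $c_{0,0}=1$, such that
\begin{equation}\label{main}
\beta_n\sim A_N\,(-3)^n\,\Gamma\Bigl(n+\frac{N+4}2\Bigr)
\sum_{i,j\ge0}\frac{c_{i,j}}{n^{i/3}}\Bigl(\frac{\log n}n\Bigr)^j\qquad(n\to\infty),
\end{equation}
where
\begin{equation}\label{AN}
A_N=\frac{81}{2\pi\,\Gamma(2+N/2)}\Bigl(\frac43\Bigr)^{N/2}\Bigl(\frac32\Bigr)^{(N-1)/9}e^{-(13N+50)/27}.
\end{equation}
\end{thm}

For example, $A_1=36\sqrt3\,\pi^{-3/2}e^{-7/3}\approx1.086$.

The next theorem shows that the cube roots and the logarithms do occur. Let $\Ai,\Bi$ be the Airy functions, and let $\theta(\zeta)$ be the continuous argument of $\Bi(\zeta)+\ii\Ai(\zeta)$ on~$\RR$ with $\theta(+\infty)=0$. Put $\Phi=\pi(\Ai^2+\Bi^2)\,\theta$ and
\begin{equation}\label{defJ}
\cJ=\int_0^\infty\Bigl(\Phi(\zeta)-\frac1{2\sqrt\zeta}\Bigr)d\zeta
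+\int_0^\infty\Bigl(\Phi(-\zeta)-\frac{2\zeta}3-\frac\pi{4\sqrt\zeta}\Bigr)d\zeta.
\end{equation}

\begin{thm}\label{thm2}
For every $N>0$, the coefficients in~\eqref{main} satisfy
\begin{equation}\label{universal}
c_{1,0}=\Bigl(\frac{32}3\Bigr)^{1/3}\cJ<0,\qquad
\sum_{j\ge0}c_{0,j}\,\ell^j=\Bigl(1-\frac\ell3\Bigr)^{-17/6}.
\end{equation}
\end{thm}

In particular $c_{0,1}=17/18$ and $c_{0,2}=391/648$. So Conjecture~A holds up to a relative error $O(n^{-2}\log^2n)$, and it fails at that order for every $N>0$.

Let $g_*(\e)$ be the nonzero formal solution of $\beta(g)=2\e g$. The {\it correction-to-scaling exponent} is
\[
\omega(\e)=\beta'(g_*)-2\e=\sum_{n\ge1}\omega_n\e^n,\qquad\omega_1=2.
\]

\begin{thm}\label{thm3}
For every $N>0$ there are real numbers $\tilde c_{i,j}$, equal to $c_{i,j}$ when $i\le2$, such that
\[
\omega_n\sim-3A_N\,e^{-\frac{2(5N+22)}{3(N+8)}}\Bigl(\frac{-9}{N+8}\Bigr)^n\Gamma\Bigl(n+4+\frac N2\Bigr)
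\sum_{i,j\ge0}\frac{\tilde c_{i,j}}{n^{i/3}}\Bigl(\frac{\log n}n\Bigr)^j.
\]
\end{thm}

\noindent The three theorems are proved in Section~\ref{sec4}.

Let us describe the method. The exponent $\omega$ is a formal eigenvalue of the linearization of an ordinary differential equation. We construct actual solutions and eigenvalues when the coupling lies in one of three sectors. As in the work of Bender and Wu~\cite{BW}, the large orders are then governed by the difference of two eigenvalues at negative coupling. An exact identity (Lemma~\ref{lemjump}) expresses this exponentially small difference through the values of the solutions at a single point. We place that point near a turning point, where the two solutions differ by a quantity of order one. The cube roots come from the Airy scaling at the turning point. The logarithms come from a formal first integral that contains only two logarithmic terms (Lemma~\ref{lemlocal}), and this is why the leading logarithms can be summed.

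\begin{remark}
The right-hand side of~\eqref{loop} is the renormalization group flow in the local potential approximation with Litim's cutoff~\cite{Lit}; see~\cite{Ben} for tropicalization and the functional renormalization group. Morris~\cite{Mor} showed that a Legendre transform turns this flow into the Wilson--Polchinski flow, whose fixed points were studied by Felder~\cite{Fel}. We use the same transform. Theorem~\ref{thm3} therefore also gives the large orders of the $\e$-expansion at the Wilson--Fisher fixed point of these flows.
\end{remark}

\begin{remark}
The solutions of Section~\ref{sec2} are close relatives of the overstable solutions of~\cite{CRSS}. Expansions in cube roots and logarithms are familiar from fold points of slow-fast systems~\cite{MR}, where the logarithms are caused by resonances~\cite{GKS}. We prove the estimates that we need directly. Nothing is claimed here about non-tropical $\phi^4$ theory, or about the kinematic scheme that is also studied in~\cite{BP}.
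\end{remark}

In Section~\ref{sec2} we construct the solutions in sectors. In Section~\ref{sec3} we study the turning point. Section~\ref{sec4} completes the proofs of the theorems. A formal computation is deferred to Appendix~\ref{app}.

\section{The fixed point equation and its solutions in sectors}\label{sec2}

\noindent{\it Notations.}

1. We put $b=N/2$. The small parameter $\gamma$ is defined by $2\e=\beta_2\gamma+\beta_3\gamma^2$, so that $g_*=\gamma+O(\gamma^3)$. We also put
\begin{equation}\label{kappamu}
\kappa=\frac{2-\e}{1-\e},\qquad\hat\mu=\kappa+\frac{\omega}{2-2\e}.
\end{equation}
Both are $2+O(\gamma)$, and $\hat\mu-\kappa$ vanishes to order exactly one in~$\gamma$.

2. A prime denotes $d/ds$. For a function $q$ and a number $\mu$, let
\[
L_{q,\mu}f=sf''+(b-2sq)f'+\mu f.
\]

3. From now on the variables $y,w,z$ and the function $\qc$ are defined by
\[
s=\frac{3y(1+y)^2}\gamma,\qquad w=1+3y,\qquad z=w^3-1,\qquad\qc=\frac w{2(1+y)}.
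\]
We take $z\in\CC\setminus(-\infty,-1]$ as the global coordinate, with $|\arg w|<\pi/3$. Then $s$ is a local coordinate, it vanishes only at $z=0$, and
\begin{equation}\label{relief}
2\qc\,ds=\frac{dz}{3\gamma},\qquad2s\qc\,\p_s=y\p_y.
\end{equation}

4. The truncation of a formal series $\hat f$ at order $\gamma^M$ is written $\hat f^{[M]}$. Exponents denoted by $C$ never depend on a truncation order. Estimates for solutions of differential equations include their first derivatives.

\smallskip

We shall study the system
\begin{align}
&sV''+(b-s)V'+\kappa V=sV'^2,\qquad q=V'+\tfrac12,\label{E1}\\
&L_{q,\mu}u=0,\label{E2}\\
&L_{q,\kappa}Z=\kappa u^2.\label{E3}
\end{align}

\begin{lemma}\label{lemformal}
For $\mu=\hat\mu$, this system has a real formal solution
\[
\hat V=\sum_{l\ge0}\gamma^{l-1}\hat v_l(y),\qquad
\hat u=\sum_{l\ge0}\gamma^l\hat u_l(y),\qquad
\hat Z=\sum_{l\ge0}\gamma^l\hat Z_l(y),
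\]
whose coefficients are holomorphic on the slit $z$-plane. Moreover,
\begin{gather*}
\hat v_0=\tfrac32y^2(1+2y),\qquad\hat v_1=(N+8)y^2(1+y)+U_1(y,0),\\
\hat u_0=y^2,\qquad\hat u_1(0)=0,\qquad\hat Z_0=-y^4.
\end{gather*}
\end{lemma}

\begin{proof}
Put $\xi=\phi+U_\phi$, $V=U+U_\phi^2/2$ and $s=(1-\e)\xi^2/2$. Then $V_\xi=U_\phi$ and $V_g|_\xi=U_g|_\phi$, and \eqref{loop} becomes
\[
(\beta-2\e g)V_g=-(2-2\e)\bigl(sV''+(b-s)V'+\kappa V-sV'^2\bigr).
\]
At $g=g_*$ this is~\eqref{E1}. Its derivative in $g$ at $g_*$ is~\eqref{E2}, with $\hat u=\frac23g^2V_g$. The formulas for $\hat v_0,\hat v_1,\hat u_0$ follow by substitution; the first term of $\hat v_1$ comes from the factor $1-\e$ in~$s$.

The leading term of $\hat q=\hat V'+\frac12$ is $\qc$. So $L_{\hat q,\kappa}=2-y\p_y+O(\gamma)$, and each higher coefficient of this operator lowers the order of vanishing at $y=0$ by at most one. This gives $\hat u_1(0)=0$. We can solve $L_{\hat q,\kappa}Z^\perp+c\hat u=\kappa\hat u^2$ order by order, using $c\in\RR[[\gamma]]$ to remove the terms in~$y^2$ and taking $Z^\perp$ without such terms. Then $Z^\perp=-y^4+O(\gamma)$ and $c=O(\gamma^2)$. We put $\hat Z=Z^\perp+c\hat u/(\kappa-\hat\mu)$.

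Finally, each new coefficient solves an equation $(y\p_y-2)f=F$ in which $F$ is built from the previous ones. By induction it converges at $y=0$ and continues to the slit plane.
\end{proof}

Fix a large constant $K$. A {\it descending segment} is an oriented segment in a fixed bounded part of the slit $z$-plane along which
\[
\re(dz/\gamma)\le-\tfrac14|dz/\gamma|,\qquad|w|^3\ge K|\gamma|.
\]
We write $s_*$ for its initial point. We call $q$ {\it admissible} if $|q/\qc-1|\le1/10$ on the segment. By~\eqref{relief} we then have $\re(2q\,ds)\le-c|w||ds|$ with $c>0$. We always assume $|\mu-2|\le1/2$.

\begin{lemma}\label{lemstab}
Consider a descending segment contained in $|s|\ge K$.

{\rm(i)} Let $q$ be admissible. The solution of
\[
m'=2qm-\mu-\frac{(b-1+m)m}s,\qquad m(s_*)=0,
\]
exists on the segment and is $O(1/|w|)$. For every $f$, the function $\eta=sf'-mf$ satisfies
\begin{equation}\label{eta}
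|\eta(s)|\le\exp\Bigl(-c\int_{s_*}^s|w||ds|\Bigr)|\eta(s_*)|+|\gamma|^{-C}\sup|L_{q,\mu}f|.
\end{equation}
On any subsegment containing a point $s_0$ we have $|f|+|f'|\le|\gamma|^{-C}(|f(s_0)|+\sup|\eta|)$.

{\rm(ii)} Let $\tilde V,\tilde u$ be $O(|\gamma|^{-C})$, let $\tilde V'+\frac12$ be admissible, and suppose that they satisfy \eqref{E1}--\eqref{E2} up to $O(\gamma^M)$, with $M$ large. Then an exact solution whose data at $s_*$ are within $O(\gamma^M)$ of theirs continues along the segment and stays within $O(\gamma^{M-C})$ of them.
\end{lemma}

\begin{proof}
At a point where $|m|=C_1/|w|$, the derivative of $|m|$ with respect to arc length in $s$ is at most $-cC_1+3+O(C_1^2/|w^2s|)$. The derivative of $C_1/|w|$ is $O(C_1|\gamma/w^3|)$. Both $1/|w^2s|$ and $|\gamma/w^3|$ are $O(1/K)$. If we choose first $C_1$ and then $K$ large, this barrier cannot be crossed. A direct computation gives
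\[
\eta'=\Bigl(2q-\frac{b-1+m}s\Bigr)\eta+L_{q,\mu}f,
\]
which implies~\eqref{eta}. The last bound in (i) follows by integrating $sf'-mf=\eta$, because $\int|m||ds/s|=O(\int|dy/y|)=O(\log(1/|\gamma|))$.

In (ii), the difference $f=V-\tilde V$ satisfies $L_{\tilde q,\kappa}f=sf'^2+O(\gamma^M)$. By (i) this equation is solved by a contraction. The equation for $u-\tilde u$ is linear, and (i) applies again.
\end{proof}

We now let the segment end at the singular point $s=0$. A solution is called {\it regular} if it is holomorphic on the disc $|s|\le2K$.

\begin{lemma}\label{lembvp}
Consider a descending segment that ends at $z=0$ and has length bounded below, together with this disc. Let $q$ be admissible. Suppose that $q=\hat q^{[M]}+O(\gamma^M)$, with $M$ large, on the disc and on a fixed part $|z|\le c$ of the segment.

{\rm(i)} There is exactly one $\mu_*$ for which $L_{q,\mu_*}u=0$ has a nonzero regular solution with $u'(s_*)=0$. It satisfies $\mu_*=\hat\mu^{[M]}+O(\gamma^{M-C})$.

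{\rm(ii)} The equation $L_{q,\kappa}f=F$ has exactly one regular solution with a given value of $f'(s_*)$. It is bounded by $|\gamma|^{-C}(\sup|F|+|f'(s_*)|)$. At a fixed $z$-distance from $s_*$, the term $|f'(s_*)|$ may be multiplied by $e^{-c/|\gamma|}$.
\end{lemma}

\begin{proof}
Since $b>0$, the regular solutions of $L_{q,\mu}f=F$ on the disc are $f(0)f_0+f_1$, where $f_0$ is the homogeneous solution with $f_0(0)=1$, and $f_1=O(\sup|F|)$. Let $s_K$ be the point of the segment with $|s_K|=K$, and put $D(\mu)=(sf_0'-mf_0)(s_K)$. The function $\eta$ is determined by $F$ and $f'(s_*)$, and the only remaining condition is
\begin{equation}\label{match}
f(0)D(\mu)=\eta(s_K)-(sf_1'-mf_1)(s_K).
\end{equation}

Let $\gamma\to0$ along a sequence for which $s_K$ converges. For bounded $s$ the equation tends to Kummer's equation $sf''+(b-s)f'+\mu f=0$, and $f_0$ tends to Kummer's function. Since $m$ is bounded, every limit of $\exp\int m\,ds/s$ has polynomial growth on a ray in $\re s>0$. It is therefore a multiple of Tricomi's function. The Wronskian of these two functions is a nonzero multiple of $1/\Gamma(-\mu)$ \cite[\S13.2]{DLMF}. By Hurwitz's theorem, $D$ has a single zero $\mu_*$, and $|D(\mu)|\asymp|\mu-\mu_*|$.

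If we shorten the segment to its part $|z|\le c$, then $D$ changes by an exponentially small amount. Indeed, the difference of the two functions $m$ solves a homogeneous equation of the same kind as the equation for~$\eta$. On the short segment apply \eqref{eta} and~\eqref{match} to $\hat u^{[M]}$. By Lemma~\ref{lemformal} and~\eqref{E2}, for bounded $s$ we have
\begin{equation}\label{laguerre}
\hat u=(\gamma/3)^2\bigl(s^2-2(b+1)s+b(b+1)\bigr)+O(\gamma^3).
\end{equation}
Hence $D(\hat\mu^{[M]})=O(\gamma^{M-C})$, which proves (i). In particular $|D(\kappa)|\asymp|\gamma|$. Part (ii) now follows from \eqref{match} and Lemma~\ref{lemstab}(i), if we recover $f$ from $\eta$ starting at~$s_K$.
\end{proof}

For $\sigma\in\{0,1,-1\}$, also written $0,+,-$, put
\[
\Sigma_\sigma=\bigl\{0<|\gamma|<\gamma_0,\ |\arg\gamma-\sigma\cdot120^\circ|<65^\circ\bigr\},\qquad z_\sigma=100\,e^{2\pi\ii\sigma/3}.
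\]
Let $P_0$ be the union of the two triangles with vertices $z_0,0,2e^{\pm\ii\pi/3}$. Let $P_\pm$ be the union of the triangles with vertices $z_\pm,0,2e^{\pm\ii\pi/3}$ and $z_\pm,0,-1$.

\begin{prop}\label{prop1}
For $\gamma\in\Sigma_\sigma$ there is a regular solution $V_\sigma,u_\sigma,\mu_\sigma$ of \eqref{E1}--\eqref{E2} with asymptotic expansion $\hat V,\hat u,\hat\mu$. The expansion is uniform on $P_\sigma$ outside any fixed neighborhood of $z=-1$. The function $\mu_\sigma(\gamma)$ is holomorphic, and complex conjugation exchanges $\mu_\sigma$ and $\mu_{-\sigma}$.
\end{prop}

\begin{proof}
Use the descending segment from $2z_\sigma$ to $0$, and fix a large~$M$. By Lemma~\ref{lembvp}(ii) and a contraction, \eqref{E1} has a regular solution $V_\sigma=\hat V^{[M]}+f$ with $f'(s_*)=0$ and $f=O(\gamma^{M-C})$. For $M'>M$, the difference $V_\sigma-\hat V^{[M']}$ solves a linear equation $L_{q,\kappa}f=O(\gamma^{M'-C})$, where $q$ is the mean of $V_\sigma'+\frac12$ and $(\hat V^{[M']})'+\frac12$. The last assertion of Lemma~\ref{lembvp} shows that $V_\sigma\sim\hat V$ at a fixed distance from~$s_*$.

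Lemma~\ref{lembvp}(i) gives $\mu_\sigma\sim\hat\mu$ and an eigenfunction $u_\sigma$, which we normalize so that $u_\sigma(0)\sim\hat u(0)$. Then $u_\sigma\sim\hat u$ on the disc, and Lemma~\ref{lemstab}(i) extends this to $[0,z_\sigma]$. The segments from $z_\sigma$ to the points under consideration are descending, so Lemma~\ref{lemstab}(ii) extends both expansions to~$P_\sigma$.

The numbers $V_\sigma(0)$ and $\mu_\sigma$ are simple roots of the boundary conditions at $z=2z_\sigma$, and these are holomorphic in~$\gamma$. The construction commutes with complex conjugation.
\end{proof}

The next identity holds for any two solutions, which we label by $\pm$. Put $\psi_\pm=e^{-s/2-V_\pm}$, $\delta=V_+-V_-$ and $\bar q=(q_++q_-)/2$.

\begin{lemma}\label{lemjump}
Let $V_\pm,u_\pm,\mu_\pm$ solve \eqref{E1}--\eqref{E2}, and let $L_{\bar q,\kappa}Z=\kappa u_+u_-$. Then
\[
B:=s^b\psi_+\psi_-\bigl(\delta'(u_+u_--Z)+\delta Z'-u_+'u_-+u_+u_-'\bigr)
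\]
satisfies $B'=(\mu_+-\mu_-)s^{b-1}\psi_+\psi_-u_+u_-$. If all these functions are regular, it follows that
\begin{equation}\label{jump}
(\mu_+-\mu_-)\int_0^{s_1}s^{b-1}\psi_+\psi_-u_+u_-\,ds=B(s_1).
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L_{\bar q,\kappa}$, $p=s^b\psi_+\psi_-$ and $[f_1,f_2]=p(f_1'f_2-f_1f_2')$. We have
\begin{gather*}
[f_1,f_2]'=\frac ps(f_2Lf_1-f_1Lf_2),\\
L\delta=0,\qquad Lu_\pm=\pm s\delta'u_\pm'+(\kappa-\mu_\pm)u_\pm.
\end{gather*}
Therefore
\begin{gather*}
(p\delta')'=-\frac{\kappa p\delta}s,\qquad[Z,\delta]'=\frac{\kappa p\delta}s\,u_+u_-,\\
[u_+,u_-]'=p\delta'(u_+u_-)'-(\mu_+-\mu_-)\frac ps\,u_+u_-.
\end{gather*}
It remains to differentiate $B=p\delta'u_+u_-+[Z,\delta]-[u_+,u_-]$.
\end{proof}

We apply~\eqref{jump} to the solutions of two neighboring sectors, on a descending segment from $s_1$ to~$0$. We always take for $Z$ the regular solution with $Z'(s_1)=0$. By Lemma~\ref{lembvp} it is $O(|\gamma|^{-C})$. The same lemma, applied on a shorter segment, shows that $Z\sim\hat Z$ at a fixed distance from~$s_1$. By Lemma~\ref{lemformal},
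\begin{equation}\label{psiout}
s+2\hat V=\frac z{3\gamma}+2\hat v_1+O(\gamma).
\end{equation}
Laplace's method at $s=0$, with the Laguerre polynomial~\eqref{laguerre}, now gives
\begin{equation}\label{norm}
\int_0^{s_1}s^{b-1}\psi_+\psi_-u_+u_-\,ds\sim2\,\Gamma(b+2)(\gamma/3)^4(1+\cdots),
\end{equation}
where the dots are a power series in $\gamma$ without constant term.

If $\arg\gamma$ is within $1^\circ$ of $\pm60^\circ$, we place $s_1$ at $z=2e^{\pm\ii\pi/3}$. Then \eqref{jump}--\eqref{norm} give
\begin{equation}\label{small}
\mu_\pm-\mu_0=O\bigl(e^{-0.6/|\gamma|}\bigr).
\end{equation}
For $\gamma<0$ the segment must stop before the turning point $z=-1$.

\section{The turning point and the jump of the eigenvalue}\label{sec3}

In this section $\gamma<0$ and $X=1/(3|\gamma|)$. The turning point is $y=-1/3$, $s=4X/3$. Our aim is the following proposition.

\begin{prop}\label{prop2}
There are real numbers $c^*_{i,j}$, which satisfy $c^*_{0,0}=1$ and~\eqref{universal}, such that
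\[
\mu_+-\mu_-\sim3\pi\ii\,A_N\,X^{b+4}e^{-X}\sum_{i,j\ge0}\frac{c^*_{i,j}}{X^{i/3}}\Bigl(\frac{\log X}X\Bigr)^j\qquad(X\to+\infty).
\]
\end{prop}

We begin by replacing $(s,V)$ with coordinates $(x,T)$ adapted to the turning point. Put
\begin{gather*}
\chi=\frac{2\kappa-1}4,\qquad\tau=\frac{2\chi}\kappa,\qquad\Delta(x)=x^2-\kappa x+\chi,\\
h(x)=\exp\Bigl(-\int_0^x\frac{2x\,dx}\Delta\Bigr),\qquad
x^2=\frac14+\frac{\kappa V-b/2}s,\qquad T=\frac{\tau s}{h(x)}.
\end{gather*}
At $\kappa=2$ we have $\chi=\tau=3/4$. On the formal solution we choose the root $x=\qc+O(\gamma)$. Equation~\eqref{E1} is equivalent to
\begin{equation}\label{system}
q'=q^2-x^2-\frac{bq}s,\qquad2sxx'=\kappa q-\chi-x^2.
\end{equation}
Expanding $1/h$, we also find
\begin{equation}\label{TV}
T=s+2V-\frac b\kappa+sH(x),\qquad H(x)=\frac{4x^3}{3\chi}+O(x^4).
\end{equation}

\begin{lemma}\label{lemlocal}
There is a formal series $q(x,T)=x+O(1/T)$ such that the equation $V'=q(x,T)-\frac12$ formally implies~\eqref{E1}. This equation has a formal first integral
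\[
\cI=T-t\log T-\log x+\sum_{j\ge0}\cI_j(x)T^{-j},\qquad\cI_0(0)=0.
\]
Along its solutions, \eqref{E2} and~\eqref{E3} are formally solved by series
\[
\cU=T^a\sum_{j\ge0}\cU_j(x)T^{-j},\qquad\cZ=T^{2a}\sum_{j\ge0}\cZ_j(x)T^{-j},\qquad\cU_0(0)=1.
\]
The exponent $a$ and the constant $t=t(\kappa)$ satisfy
\[
a=\frac{\mu(\kappa-\mu)}{2\chi},\qquad t(2)=b+\frac{17}6.
\]
All coefficients are holomorphic in a fixed neighborhood of $(x,\kappa,\mu)=(0,2,2)$, apart from poles at $x=0$ for $j\ge1$. The order of the pole is at most $3j$ for $\cI_j$, and at most $3j-1$ for the $j$th coefficients of $q,\cU,\cZ$.
\end{lemma}

\noindent The proof is given in Appendix~\ref{app}. We write $\cU^\circ$ for the series $\cU$ with $\mu=\kappa$.

\begin{lemma}\label{lemconst}
Substitute $V=\hat V$ and $\mu=\hat\mu$ in these series, for fixed $y$ close to $-1/3$. Then
\[
\cI=\hat I,\qquad\hat u=\hat\lambda X^{-a}\cU,\qquad\hat Z=\hat\lambda^2X^{-2a}\cZ+\hat\rho\,\cU^\circ,
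\]
where $\hat\lambda$, $\hat\rho$ and $\hat I-X+t\log X$ are real power series in $\gamma$ that do not depend on~$y$. At $\gamma=0$ we have $\hat\lambda=1/9$ and $\hat\lambda^2\cZ_0(0)+\hat\rho=-1/81$. Moreover,
\begin{gather}
\hat I=X-t\log X-\frac b\kappa+\vartheta+\log\frac43+O(\gamma),\label{Ihat}\\
\vartheta:=\frac{13N+50}{27}+\frac{N-1}9\log\frac23.\notag
\end{gather}
\end{lemma}

\begin{proof}
After the substitution, $T/X$ is a power series in $\gamma$ whose constant term tends to $1$ as $y\to-1/3$. Away from $y=0$ and $y=-1/3$, a formal solution of \eqref{E1}--\eqref{E3} with $q=x+O(\gamma)$ is determined by its value at one point, since every coefficient solves an equation of first order. Lemma~\ref{lemlocal} supplies formal solutions with arbitrary values at that point. This proves the three identities.

The leading constants are found by letting $y\to-1/3$. For $\hat u$ and $\hat Z$ we use $\hat u_0=y^2$ and $\hat Z_0=-y^4$. For $\hat I$ we use \eqref{psiout} and~\eqref{TV}:
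\begin{align*}
\hat I+t\log X={}&X(1-w^3)+2\hat v_1-\frac b\kappa+sH(x)\\
&-t\log\frac TX-\log x+\cI_0(x)+O(\gamma).
\end{align*}
The coefficients of $X$ and $X^0$ in $sH(x)$ are $O(w^3)$ and $O(w\log w)$. We have $\qc/w\to3/4$. By~\eqref{U1},
\[
2\hat v_1-\log w\to\frac{4(N+8)}{27}+\frac{N+2}3+\frac{N-1}9\log\frac23=\vartheta.
\]
This gives~\eqref{Ihat}.
\end{proof}

Choose real functions $I,\lambda,\rho,\mu$ of $\gamma<0$ with asymptotic expansions $\hat I,\hat\lambda,\hat\rho,\hat\mu$. Define a large number $\Theta$ and a small number $k>0$ by
\begin{equation}\label{defTheta}
\Theta-t\log\Theta-\log k=I,\qquad k^3=\chi\tau/\Theta.
\end{equation}
By~\eqref{Ihat}, the ratio $F=\Theta/X$ solves
\[
F-\frac{t-1/3}X\log F=1-\frac{\log X}{3X}+\frac1X\bigl(\text{a power series in }1/X\bigr).
\]
Hence $\Theta/X$ has an asymptotic expansion in powers of $1/X$ and $(\log X)/X$, and
\begin{equation}\label{ThetaX}
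\frac\Theta X=1-\frac{\log X}{3X}+O\Bigl(\frac1X\Bigr).
\end{equation}
This is the only source of logarithms in Proposition~\ref{prop2}.

Put $\Lambda=\lambda(\Theta/X)^a$, and introduce the inner variables
\[
s=\frac\Theta\tau-\frac\zeta k,\qquad e^{-s/2-V}=e^{-\Theta/2-b/(2\kappa)}\Psi,\qquad
Q=\frac{\Psi_\zeta}\Psi=\frac qk,\qquad\nu=\frac{\kappa k}\chi.
\]
Then $sx^2=(\chi/k)(\zeta-\nu\log\Psi)$. Equation~\eqref{E1} and the operator $L$ become
\begin{gather}
\Bigl(1-\frac{k^2\zeta}\chi\Bigr)\Psi_{\zeta\zeta}-\frac{bk^2}\chi\Psi_\zeta=(\zeta-\nu\log\Psi)\Psi,\label{inner1}\\
\frac k\chi L_{q,\mu}f=\Bigl(1-\frac{k^2\zeta}\chi\Bigr)(f_{\zeta\zeta}+2Qf_\zeta)-\frac{bk^2}\chi f_\zeta+\frac{\mu k}\chi f.\label{inner2}
\end{gather}
At $k=0$, \eqref{inner1} is Airy's equation. We shall use its solutions
\[
\Psi^0_\pm=\sqrt\pi\,(\Bi\mp\ii\Ai).
\]
The function $\Psi^0_\pm$ has no zeros in $-\pi/3<\pm\arg\zeta<5\pi/3$. In this sector it is asymptotic to $\zeta^{-1/4}\exp(\frac23\zeta^{3/2})$ times a series in $\zeta^{-3/2}$ with constant term one \cite[\S\S9.2, 9.7, 9.9]{DLMF}. Let $s_1$ be the point $\zeta=\zeta_1$, where $\zeta_1$ is a large positive constant.

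\begin{lemma}\label{leminner}
The solutions $V_\pm,u_\pm$ of Proposition~\ref{prop1} continue along the real segment $[0,s_1]$, and $\bar q$ is admissible there. The values at $\zeta_1$ of $\log\Psi_\pm$, $u_\pm$, $Z$ and of their $\zeta$-derivatives have asymptotic expansions in powers of~$k$, with coefficients holomorphic in $(\kappa,\mu,\Lambda,\rho)$. They are the values of a formal solution of the inner equations, with leading terms
\[
\log\Psi^0_\pm,\qquad\Lambda,\qquad\Lambda^2\cZ_0(0)+\rho.
\]
As $\zeta\to+\infty$, the coefficients of $k^1$ in this formal solution have expansions in the monomials $\zeta^{2-3j/2}$ and $\zeta^{2-3j/2}\log\zeta$, $j\ge0$, without logarithms in the case of $u_\pm$ and~$Z$. For $\log\Psi_\pm$ and $u_\pm$ the same expansions hold on the ray $\arg\zeta=\pm2\pi/5$.
\end{lemma}

\begin{proof}
{\it Step 1: approximate solutions.} Truncate the series of Lemma~\ref{lemlocal} at order $T^{-M}$. Define $V^{(M)}$ by setting the truncation of $\cI$ equal to $\Theta-t\log\Theta-\log k$. Let $u^{(M)}$ and $Z^{(M)}$ be the truncations of $\Lambda\Theta^{-a}\cU$ and $\Lambda^2\Theta^{-2a}\cZ+\rho\,\cU^\circ$, evaluated on $V^{(M)}$. In Steps 1 and~3 we regard $k,\kappa,\mu,\Lambda,\rho$ as independent complex parameters, with $\Theta=\chi\tau/k^3$.

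Let $|\zeta|$ be large, $|\arg\zeta|\le\pi/2$, and let $k^2\zeta$ be small. By Rouch\'e's theorem the defining equation has a solution $x=k\sqrt\zeta\,(1+O(k\sqrt\zeta))$. By~\eqref{TV} the equation can be written as
\begin{equation}\label{implicit}
2\log\Psi=sH(x)-t\log\frac T\Theta-\log\frac xk+\sum_{j\le M}\cI_j(x)T^{-j}.
\end{equation}
The bounds on the poles in Lemma~\ref{lemlocal} show that $\log\Psi^{(M)}$, $u^{(M)}$ and $Z^{(M)}$ are holomorphic in all the parameters, also at $k=0$. The truncation errors are powers of $1/(Tx^3)$, and $|Tx^3|\asymp|\zeta|^{3/2}$. So these functions solve the inner equations up to $O(|\zeta|^{-M'})$. Here and below, $M'$ denotes a number that tends to infinity with~$M$.

At $k=0$ we have $\log\Psi^{(M)}=\log\Psi^0_\pm+O(|\zeta|^{-M'})$ for $0\le\pm\arg\zeta\le\pi/2$, while $u^{(M)}$ and $Z^{(M)}$ are the constants in the statement. By~\eqref{implicit} and the same pole bounds, the terms linear in $k$ contain only the monomials in the statement.

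{\it Step 2: comparison with the exact solutions.} Fix a small $\alpha>0$ and let $R\asymp k^{-\alpha}$. By~\eqref{ThetaX}, for $|\zeta|\ge\zeta_1$ we have
\begin{equation}\label{zetaw}
k^2\zeta=\tfrac9{16}w^2\bigl(1+O(w)+o(1)\bigr).
\end{equation}
Take a fixed point close to $z=-1$ with $\arg w^3=115^\circ$. It belongs to $P_+$. By Proposition~\ref{prop1} and Lemma~\ref{lemconst}, the data of $V_+,u_+$ at this point are within $O(\gamma^{M'})$ of those of $V^{(M)},u^{(M)}$. From it, descending segments reach all points with $0\le\arg\zeta\le2\pi/5$, $|\zeta|\ge R/2$ and $|w|$ below a small constant. They stay in $|\zeta|\ge R/4$. By Lemma~\ref{lemstab}(ii), the approximation holds at all these points with error $O(\gamma^{M'})$. The same is true for $V_-,u_-$ in the conjugate region.

{\it Step 3: a model problem.} For large $R$ consider the following problem $\mathcal P_R$. Start $\Psi_\pm,u_\pm$ at $\zeta=10Re^{\pm2\pi\ii/5}$ with the data of the approximate solutions. Continue them to the points of $[\zeta_1,R]$ along straight segments of the $\zeta^{3/2}$-plane. Then solve $L_{\bar q,\kappa}Z=\kappa u_+u_-$ on $[\zeta_1,R]$, with $Z_\zeta(\zeta_1)=0$ and $Z(R)=Z^{(M)}(R)$.

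Put $Q^0_\pm=(\log\Psi^0_\pm)_\zeta$. By~\eqref{inner1}, the function $f=\log(\Psi_\pm/\Psi_\pm^0)$ satisfies
\[
f_{\zeta\zeta}+2Q^0_\pm f_\zeta=-f_\zeta^2+O(|k|R^C).
\]
By~\eqref{inner2}, the linear equations for $u_\pm$ and $Z$ are small perturbations of equations with the same left-hand side, where $2Q_\pm^0$ is replaced by $Q_+^0+Q_-^0$ in the case of~$Z$. Along our segments, and along $[\zeta_1,R]$ from left to right, we have $\re(Q^0_\pm d\zeta)>0$. So these left-hand sides are inverted, first for $f_\zeta$ and then for $f$, with a loss of at most $R^C$. A contraction therefore solves $\mathcal P_R$ for $|k|\le R^{-C_1}$, with $C_1$ independent of~$M$. The solution is holomorphic in the parameters. A sufficiently small change of the data, or a small error in the equations, changes it by at most $R^C$ times as much.

Apply the same estimate around the approximate solutions, on segments contained in $|\zeta|\ge R/4$. It shows that the functions $\log\Psi_\pm,u_\pm$ of $\mathcal P_{2R}$ are within $O(R^{-M'})$ of the approximate ones at $10Re^{\pm2\pi\ii/5}$ and on $[R/2,2R]$. The same holds for $Z$ on $[R,2R]$, because the influence of $Z_\zeta(R/2)$ there is $O(\exp(-cR^{3/2}))$. Thus the solution of $\mathcal P_{2R}$ has the data of $\mathcal P_R$ up to $O(R^{-M'})$. If $Y_R(k)$ denotes the vector of values and derivatives at~$\zeta_1$, then
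\[
Y_{2R}(k)-Y_R(k)=O(R^{-M'})\qquad\text{for }|k|\le(2R)^{-C_1}.
\]
By Cauchy's inequalities, the coefficient of $k^i$ in this difference is $O(R^{C_1i-M'})$. Fix $p$, take $M$ large, and sum over dyadic values of~$R$. The first $p$ Taylor coefficients of $Y_R$ converge to holomorphic functions $Y^{(i)}$ of the other parameters, and
\begin{equation}\label{Yexp}
Y_R(k)=\sum_{i<p}Y^{(i)}k^i+O(k^p)\qquad\text{for dyadic }R\asymp|k|^{-1/(2C_1)}.
\end{equation}
The same argument applies at any fixed $\zeta$ on the rays in question. The limits solve the inner equations expanded in~$k$. They differ from the Taylor coefficients of the approximate solutions by $O(|\zeta|^{-M'})$, and the same comparison shows that they do not depend on~$M$.

{\it Step 4: conclusion.} Take $\alpha=1/(2C_1)$. By Step~2, and since $\mu_\pm-\mu$ vanishes to all orders, the exact $V_\pm,u_\pm$ satisfy the conditions of $\mathcal P_R$ up to $O(\gamma^{M'})$. So they continue to~$s_1$. Since $Q^0_\pm\sim\sqrt\zeta$ and $\zeta_1$ is large, \eqref{zetaw} shows that $\bar q$ is admissible. Hence $Z$ is defined as in Section~\ref{sec2}.

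Apply Lemma~\ref{lemstab}(i) to $Z-Z^{(M)}$ on the real segment from $\zeta=R/2$ to a fixed point near $z=-1$. The initial term in~\eqref{eta} is negligible for $\zeta\ge R$. At the fixed point the difference is $O(\gamma^{M'})$, by Lemma~\ref{lemconst}. Therefore $Z(R)=Z^{(M)}(R)+O(\gamma^{M'})$. So all the exact values at $\zeta_1$ equal $Y_R(k)+O(\gamma^{M'})$, and \eqref{Yexp} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Put $\cW=\Psi_{+,\zeta}\Psi_--\Psi_+\Psi_{-,\zeta}$. In the inner variables, the function $B$ of Lemma~\ref{lemjump} is $s^bk\,e^{-\Theta-b/\kappa}\cB$, where
\[
\cB=\cW\,(u_+u_--Z)+\Psi_+\Psi_-\Bigl(Z_\zeta\log\frac{\Psi_+}{\Psi_-}+u_{+,\zeta}u_--u_+u_{-,\zeta}\Bigr).
\]
By Lemma~\ref{leminner}, $\cB(\zeta_1)$ has an expansion in powers of~$k$. At leading order $\cW=2\ii$, $u_\pm=1/9$ and $Z=-1/81$, so that $\cB=4\ii/81$. By \eqref{defTheta} and~\eqref{Ihat},
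\[
k\,e^{-\Theta-b/\kappa}=\Theta^{-t}e^{-I-b/\kappa}=\frac34\Bigl(\frac\Theta X\Bigr)^{-t}e^{-X-\vartheta}\,(1+\cdots),
\]
where the dots are a series in $1/X$. Also $s_1=(\Theta/\tau)(1-k^2\zeta_1/\chi)$ and $(\gamma/3)^4=(9X)^{-4}$. So \eqref{jump} and~\eqref{norm} give
\begin{equation}\label{jumpfinal}
\mu_+-\mu_-=\ii\,\frac{243\,(4/3)^be^{-\vartheta}}{2\,\Gamma(b+2)}\,X^{b+4}e^{-X}\Bigl(\frac\Theta X\Bigr)^{b-t}\,\mathcal E,
\end{equation}
where $\mathcal E$ has an expansion in powers of $k$, $1/X$ and $\Lambda-1/9$, with constant term one. The constant in~\eqref{jumpfinal} is $3\pi\ii A_N$.

We now insert the expansion of $\Theta/X$. This produces a series in $X^{-1/3}$ and $\ell=(\log X)/X$. Its coefficients are real, because $\mu_-=\overline{\mu_+}$. Since $a=O(1/X)$, the series $k$ and $\Lambda-1/9$ vanish when we set $X^{-1/3}=0$ and keep~$\ell$. By~\eqref{ThetaX}, what remains of the last two factors in~\eqref{jumpfinal} is
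\[
(1-\ell/3)^{b-t(2)}=(1-\ell/3)^{-17/6}.
\]

Let us compute the term of $\cB$ that is linear in~$k$. We may set $\kappa=\mu=2$. By Lemma~\ref{lemjump}, this term does not depend on~$\zeta$. It is therefore the constant term of its own expansion at $\zeta=+\infty$. None of the exponents $2-3j/2$ in Lemma~\ref{leminner} is zero.

The function $Q^0_\pm$ solves $f_{\zeta\zeta}+2Q^0_\pm f_\zeta=1$. The nonconstant solutions of the homogeneous equation grow exponentially on $\arg\zeta=\pm2\pi/5$. Hence $u_\pm=\Lambda(1-\nu Q_\pm^0)+O(k^2)$. We also have
\[
\Psi^0_+\Psi^0_-(Q^0_+-Q^0_-)_\zeta=-2\ii(Q^0_++Q^0_-),\qquad
\Psi^0_+\Psi^0_-\log\frac{\Psi^0_+}{\Psi^0_-}=-2\ii\Phi.
\]
It follows that the first corrections to $u_\pm$ and $Z$ contribute only powers $\zeta^{2-3j/2}$ to~$\cB$, and no constant term.

Write $\Psi_\pm=\Psi_\pm^0(1+\nu\varphi_\pm+\cdots)$ and $\cW=2\ii(1+\nu\cW_1+\cdots)$. Equation~\eqref{inner1} gives $\cW_{1,\zeta}=\Phi$ and
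\[
\varphi_{\pm,\zeta}=-(\Psi^0_\pm)^{-2}\int_{\infty e^{\pm2\pi\ii/3}}^\zeta(\Psi^0_\pm)^2\log\Psi^0_\pm\,d\zeta.
\]
Integration by parts shows that the expansion of $\varphi_\pm$ from Lemma~\ref{leminner} stays valid for $0\le\pm\arg\zeta\le\pi$. On the negative axis, $\Psi^0_+\Psi^0_-$ is asymptotic to $|\zeta|^{-1/2}$ times a series in $|\zeta|^{-3}$. Thus
\[
\cW_1=\varphi_++\varphi_-+\frac1{2\ii}\Psi^0_+\Psi^0_-(\varphi_+-\varphi_-)_\zeta
\]
has no constant term at $-\infty$. By~\eqref{defJ}, its constant term at $+\infty$ is~$\cJ$. So $\mathcal E=1+\nu\cJ+O(k^2)$. Since $\nu^3=32/(3\Theta)$ at $\kappa=2$, we get $c^*_{1,0}=(32/3)^{1/3}\cJ$.

It remains to show that $\cJ<0$. The function $r(J_{1/3}(r)^2+Y_{1/3}(r)^2)$ increases to $2/\pi$ on $r>0$ \cite[\S13.74]{Wat}. In terms of Airy functions this gives $\pi(\Ai^2+\Bi^2)(-\zeta)\le\zeta^{-1/2}$ for $\zeta>0$. Since $\theta_\zeta=-1/(\pi(\Ai^2+\Bi^2))$, the function $\theta(-\zeta)-\frac23\zeta^{3/2}$ increases to its limit $\pi/4$. So the second integrand in~\eqref{defJ} is nonpositive. For $\zeta\ge0$ we have $\theta\le\Ai/\Bi\le1/\sqrt3$, and hence $\Phi\le\pi\Ai\Bi+\pi\Ai^2/\sqrt3$. If $f_1,f_2$ solve Airy's equation, then $\zeta f_1f_2-f_{1,\zeta}f_{2,\zeta}$ is a primitive of $f_1f_2$. So the first integral in~\eqref{defJ} is at most
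\[
\pi\Ai_\zeta(0)\Bi_\zeta(0)+\frac\pi{\sqrt3}\Ai_\zeta(0)^2=-\frac{2\pi}{\sqrt3}\Ai_\zeta(0)^2<0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec4}

We first pass from a jump to Taylor coefficients.

\begin{lemma}\label{lemCH}
Let $f_\sigma(g)$, $\sigma=0,\pm$, be holomorphic for small $g$ with $|\arg g-\sigma\cdot120^\circ|<61^\circ$, with a common asymptotic expansion $\sum\hat f_ng^n$. Let $r>0$ and $X=r/|g|$. Suppose that $f_\pm-f_0=O(e^{-3X/2})$ on the rays $\arg g=\pm60^\circ$, and that for $g<0$,
\[
f_+-f_-\sim2\pi\ii\,X^pe^{-X}\sum_{i,j\ge0}\frac{d_{i,j}}{X^{i/3}}\Bigl(\frac{\log X}X\Bigr)^j.
\]
Then there are numbers $\tilde d_{i,j}$, equal to $d_{i,j}$ for $i\le2$, such that
\[
\hat f_n\sim-(-r)^{-n}\,\Gamma(n+p)\sum_{i,j\ge0}\frac{\tilde d_{i,j}}{n^{i/3}}\Bigl(\frac{\log n}n\Bigr)^j.
\]
\end{lemma}

\begin{proof}
Add the Cauchy formulas for the three sectors bounded by the rays $\arg g=\pm60^\circ,180^\circ$ and by a small circle $|g|=g_0$. Expanding the Cauchy kernel, we obtain
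\[
\hat f_n=\frac1{2\pi\ii}\int_{-g_0}^0\frac{f_+-f_-}{g^{n+1}}\,dg+O\bigl((3r/2)^{-n}\Gamma(n)\bigr)+O(g_0^{-n}).
\]
The term $(i,j)$ of the jump contributes $-(-r)^{-n}d_{i,j}\Gamma^{(j)}(n+p-i/3-j)$, up to an error of exponential size. The remainder of the expansion is bounded in the same way. By Stirling's formula, $\Gamma^{(j)}(n+p-i/3-j)/\Gamma(n+p)$ is $n^{-i/3-j}$ times a series in $1/n$. Its leading coefficient is $\log^jn$, and the others are polynomials in $\log n$ of degree at most~$j$. The lemma follows.
\end{proof}

We shall apply three operations to a jump of this form:
\begin{itemize}
\item multiplication by a series $1+O(1/X)$ in $1/X$;
\item substitution of a series $X+c+O(1/X)$ for~$X$, followed by multiplication by $e^c$;
\item integration from $X$ to $\infty$.
\end{itemize}
Each of them preserves the form of the expansion. Each changes a term $(i,j)$ only by terms whose first index is at least $i+3$.

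\begin{proof}[Proof of Theorems \ref{thm1} and~\ref{thm2}]
In accordance with~\eqref{kappamu}, put $\Omega_\sigma=(2-2\e)(\mu_\sigma-\kappa)$. These functions have the asymptotic expansion~$\omega$. Differentiating $\beta(g_*)=2\e g_*$ gives the formal identity $d\log g_*/d\e=2/\omega$. So the functions
\[
G_\sigma(\gamma)=\gamma\exp\int_0^\gamma\Bigl(\frac2{\Omega_\sigma}\frac{d\e}{d\gamma}-\frac1\gamma\Bigr)d\gamma
\]
have the expansion $g_*=\gamma+O(\gamma^3)$. They have holomorphic inverses $\gamma_\sigma(g)$ on slightly smaller sectors. The functions
\[
f_\sigma(g)=2g\,\e(\gamma_\sigma(g))
\]
then have the expansion $\beta(g)$. By~\eqref{small}, $f_\pm-f_0=O(e^{-1/(2|g|)})$ on the rays $\arg g=\pm60^\circ$.

For $\gamma<0$ we have
\[
\log\frac{G_+}{G_-}=-\int_0^\gamma\frac{2(2-2\e)(\mu_+-\mu_-)}{\Omega_+\Omega_-}\,d\e .
\]
To leading order $\Omega_\pm=\beta_2\gamma$ and $2\,d\e=\beta_2\,d\gamma$, and we have $dX=d\gamma/(3\gamma^2)$. So the right-hand side is obtained from $6(\mu_+-\mu_-)/\beta_2$ by the three operations.

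Given a small $g<0$, choose $\gamma<0$ with $\re G_+(\gamma)=g$. Then $G_\pm(\gamma)=g\pm(G_+-G_-)/2$. Since this jump is exponentially small, Taylor's formula gives
\[
\gamma_+(g)-\gamma_-(g)\sim-\bigl(G_+(\gamma)-G_-(\gamma)\bigr)\Bigl(\frac{dg_*}{d\gamma}\Bigr)^{-1}
\]
to all orders. Moreover $1/\gamma=1/g+O(g)$. Hence $f_+-f_-$ is obtained by the three operations from
\[
-6\gamma^2(\mu_+-\mu_-)=-\frac2{3X^2}(\mu_+-\mu_-).
\]
By Proposition~\ref{prop2}, Lemma~\ref{lemCH} applies with $r=1/3$, $p=b+2$ and $d_{i,j}=-A_Nc^*_{i,j}$ for $i\le2$. This gives~\eqref{main} with $c_{i,j}=c^*_{i,j}$ for $i\le2$, and both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Regard $\Omega_\sigma$ as a function of~$\e$. By~\eqref{beta23},
\[
\frac1{3\gamma}=\frac{N+8}{9\e}-\frac{2(5N+22)}{3(N+8)}+O(\e).
\]
We have $\Omega_+-\Omega_-=(2-2\e)(\mu_+-\mu_-)$. By Proposition~\ref{prop2} and~\eqref{small}, Lemma~\ref{lemCH} applies with $r=(N+8)/9$, $p=b+4$ and
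\[
d_{i,j}=3A_N\exp\Bigl(-\frac{2(5N+22)}{3(N+8)}\Bigr)c^*_{i,j}\qquad(i\le2).
\]
This is the assertion.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lemlocal}}\label{app}

In this appendix a dot denotes $\p_x$, and residues are taken at $x=0$.

\smallskip
\noindent{\it The series $q$.} Insert $q=x+\sum_{j\ge1}q_j(x)s^{-j}$ in~\eqref{system}. At order $s^{-j}$ this expresses $2xq_j$ through the previous coefficients. By induction $q_j$ has a pole of order at most $3j-1$. The first two equations are
\[
q_1=\frac b2-\frac\Delta{4x^2},\qquad
2xq_2=\Bigl(\frac\kappa{2x}+b-1-q_1\Bigr)q_1-\frac{\Delta\dot q_1}{2x}.
\]
Along the flow we have $d\log s/dx=2x/(\kappa q-\chi-x^2)=\sum_{j\ge0}E_j(x)s^{-j}$, where
\[
E_0=-\frac{2x}\Delta,\qquad E_1=-\frac{2\kappa xq_1}{\Delta^2},\qquad
E_2=-2\kappa x\Bigl(\frac{q_2}{\Delta^2}+\frac{\kappa q_1^2}{\Delta^3}\Bigr).
\]
Since $\dot h/h=E_0$, it follows that
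\[
\frac{dT}{dx}=\sum_{j\ge0}e_j(x)T^{-j},\qquad e_j=(\tau/h)^{j+1}E_{j+1}.
\]
The function $e_j$ has a pole of order at most $3j+1$, and $\Res e_0=\tau\kappa/(2\chi)=1$.

\smallskip
\noindent{\it The first integral.} At orders $T^0$ and $T^{-1}$, the equation $d\cI/dx=0$ reads
\[
\dot\cI_0=\frac1x-e_0,\qquad\dot\cI_1=te_0-e_1.
\]
The first right-hand side is holomorphic. The second has no residue if we take $t=\Res e_1$. For $j\ge2$ the equation is $\dot\cI_j=(j-1)e_0\cI_{j-1}+\cdots$, where the omitted terms do not involve $\cI_{j-1}$. The residue is removed by the choice of the constant of integration in $\cI_{j-1}$. So all $\cI_j$ are meromorphic, with poles of order at most~$3j$.

Let $\kappa=2$ and $\tilde b=b/2-1/4$. Then
\begin{align*}
2xq_2&=-\frac{45}{256x^4}+\frac9{16x^3}-\frac{11}{32x^2}+\frac{\tilde b}x+O(1),\\
xq_1^2&=\frac9{256x^3}-\frac3{16x^2}+\frac{2-3\tilde b}{8x}+O(1),\\
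\frac{\tau^2}{h^2\Delta^2}&=\Bigl(\frac{1-2x/3}{1-2x}\Bigr)^4=1+\frac{16}3x+\frac{64}3x^2+\frac{1984}{27}x^3+\cdots,\\
\frac{\tau^2}{h^2\Delta^3}&=\frac43\Bigl(1+8x+\frac{124}3x^2+\cdots\Bigr).
\end{align*}
Therefore
\[
t(2)=-2\Bigl(\tilde b-\frac{11}4\Bigr)-\frac{32}3\Bigl(\frac{13}{64}-\frac{3\tilde b}8\Bigr)=b+\frac{17}6.
\]

\smallskip
\noindent{\it The series $\cU$.} Apply $L_{q,\mu}$ to a series $\sum_jf_j(x)T^{\alpha-j}$. The coefficient of $T^{\alpha-j}$ has the form
\begin{equation}\label{rec}
\Delta\dot f_j+\mu f_j+\mathcal Lf_{j-1}+(\alpha-j+1)\Delta e_0f_{j-1}+(\text{terms in }f_0,\dots,f_{j-2}),
\end{equation}
where the differential operator $\mathcal L$ depends neither on $\alpha$ nor on~$j$. Put $\cU_0=\exp(-\mu\int_0^xdx/\Delta)$. An equation $\Delta\dot f+\mu f=F$ has a meromorphic solution if and only if $\Res F/(\Delta\cU_0)=0$. Define
\[
a=-\Res\frac{\mathcal L\,\cU_0}{\Delta\,\cU_0}.
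\]
If we add $c\,\cU_0$ to $f_{j-1}$, the residue that obstructs step $j$ changes by
\begin{equation}\label{obstruction}
c\,(\alpha-a+1-j).
\end{equation}
Take $\alpha=a$. Then step~$1$ is unobstructed, and \eqref{obstruction} lets us remove the obstruction at every later step. This constructs~$\cU$. By induction the terms of~\eqref{rec} other than the first two have poles of order at most $3j$, so $\cU_j$ has a pole of order at most $3j-1$.

To compute $a$, let $m=s\,\cU'/\cU=m_0+m_1/s+\cdots$. The Riccati equation of Lemma~\ref{lemstab} gives
\[
m_0=\frac\mu{2x},\qquad2xm_1=\frac{\mu\Delta}{2x^3}-\frac\mu{2x}+\frac{\mu^2}{4x^2}.
\]
Comparing the residues of the terms of order $1/T$ in $d\log\cU/dx$, we get
\[
a=\tau\Res\frac{m_1E_0+m_0E_1}h.
\]
This is a quadratic polynomial in~$\mu$, without constant term and with leading coefficient $-1/(2\chi)$. On the other hand, let $V(s;I)$ be the family of formal solutions defined by $\cI=I$. Then $\p_IV=1/\p_V\cI$ solves~\eqref{E2} with $\mu=\kappa$. It is a series of the above form with $\alpha=0$ and nonzero leading term. Hence $a=0$ at $\mu=\kappa$, and so $a=\mu(\kappa-\mu)/(2\chi)$.

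\smallskip
\noindent{\it The series $\cZ$.} We use~\eqref{rec} for the operator $L_{q,\kappa}$, with $\alpha=2a$. The exponent attached to this operator is zero, so \eqref{obstruction} becomes $c\,(2a+1-j)$. For $j\ge2$ the obstruction can be removed, since $a$ is small. For $j=1$ we must solve an equation
\[
2ac+O_1(\kappa,\mu)=0,
\]
with $O_1$ holomorphic. As $a$ has a simple zero along $\mu=\kappa$, it suffices to show that $O_1(\kappa,\kappa)=0$.

Let $\mu=\kappa$ and $u=\p_IV$. Differentiating~\eqref{E1} twice gives $L_{q,\kappa}\p_I^2V=2su'^2$. A direct computation gives $L_{q,\kappa}(u^2)=2su'^2-\kappa u^2$. So $\p_I^2V-u^2$ solves~\eqref{E3}. It is a series in $1/T$ with meromorphic coefficients, because $\p_I=u\,\p_V$. Hence the obstruction vanishes at $\mu=\kappa$. The bounds on the poles follow as for~$\cU$. \qed

\begin{thebibliography}{99}

\bibitem{BP}
P.-H. Balduf, E. Panzer, Renormalized tropical field theory. arXiv:2512.21091.

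\bibitem{BW}
C.M. Bender, T.T. Wu, Anharmonic oscillator. II. A study of perturbation theory in large order. Phys. Rev. D~{\bf 7} (1973), 1620--1636.

\bibitem{Ben}
D. Benedetti, Tropicalization and functional renormalization group. arXiv:2612.06179.

\bibitem{Bor}
M. Borinsky, Tropicalized quantum field theory and global tropical sampling. arXiv:2508.14263.

\bibitem{BRK}
M. Borinsky, J. Radkovski, S. Rajalingam Kannagi, Tropical QFT and the sine-Gordon model. arXiv:2610.12653.

\bibitem{dCR}
C. de Calan, V. Rivasseau, Local existence of the Borel transform in Euclidean $\Phi^4_4$. Comm. Math. Phys.~{\bf 82} (1981), 69--100.

\bibitem{CRSS}
M. Canalis-Durand, J.-P. Ramis, R. Sch\"afke, Y. Sibuya, Gevrey solutions of singularly perturbed differential equations. J. Reine Angew. Math.~{\bf 518} (2000), 95--129.

\bibitem{Fel}
G. Felder, Renormalization group in the local potential approximation. Comm. Math. Phys.~{\bf 111} (1987), 101--121.

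\bibitem{GKS}
S. van Gils, M. Krupa, P. Szmolyan, Asymptotic expansions using blow-up. Z. Angew. Math. Phys.~{\bf 56} (2005), 369--397.

\bibitem{Lip}
L.N. Lipatov, Divergence of the perturbation-theory series and the quasi-classical theory. Sov. Phys. JETP~{\bf 45} (1977), 216--223.

\bibitem{Lit}
D.F. Litim, Optimized renormalization group flows. Phys. Rev. D~{\bf 64} (2001), 105007.

\bibitem{MNRS}
J. Magnen, F. Nicol\`o, V. Rivasseau, R. S\'en\'eor, A Lipatov bound for $\phi^4_4$ Euclidean field theory. Comm. Math. Phys.~{\bf 108} (1987), 257--289.

\bibitem{McK}
A.J. McKane, Perturbation expansions at large order: results for scalar field theories revisited. J. Phys. A~{\bf 52} (2019), 055401.

\bibitem{MR}
E.F. Mishchenko, N.Kh. Rozov, Differential Equations with Small Parameters and Relaxation Oscillations. Plenum Press, New York, 1980.

\bibitem{Mor}
T.R. Morris, Equivalence of local potential approximations. J. High Energy Phys.~{\bf 2005}, no.~07, 027.

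\bibitem{DLMF}
F.W.J. Olver, D.W. Lozier, R.F. Boisvert, C.W. Clark (eds.), NIST Handbook of Mathematical Functions. Cambridge University Press, 2010.

\bibitem{P}
E. Panzer, Hepp's bound for Feynman graphs and matroids. Ann. Inst. Henri Poincar\'e D~{\bf 10} (2023), 31--119.

\bibitem{Wat}
G.N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed. Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
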